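\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\title{The number of moduli of isogenous Jacobians of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of pairs of non-isomorphic curves of genus $g$ and gonality at most $k$, with isogenous Jacobians, has at most $g+c(k)$ moduli. This is optimal up to the additive constant. The proof recovers the two covers of the line from their common variation of Hodge structure, using a Kneser type inequality on the ramification divisor and a second order computation.
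\end{abstract}

\maketitle

\section{Introduction}

Consider a family of pairs $(C,C')$ of non-isomorphic complex curves of genus $g$ with isogenous Jacobians. We ask how many moduli it can have.

For $g\ge4$, Bardelli and Pirola \cite{BP} proved that the number is less than $3g-3$. Marcucci, Naranjo and Pirola \cite{MNP} lowered the bound to $3g-3-(g-4)/3$. For fixed $k$ and large $g$ this says nothing about the $k$-gonal locus, whose dimension is $2g+2k-5$. Naranjo and Pirola \cite{NP} showed that the very general point of that locus does not occur in such a pair. In the other direction, Mestre \cite{Me} constructed pairs of hyperelliptic curves with $g+1$ moduli; see \cite{Sm} for other families. So for curves of bounded gonality the answer was known to lie between about $g$ and about $2g$. We prove that the lower value is the right one.

\begin{thm}\label{main}
For every $k\ge2$ there is a constant $c(k)$ with the following property. Let $\cZ\subset\cM_g\times\cM_g$ be an irreducible subvariety whose very general point is a pair of non-isomorphic curves, both of gonality at most $k$, with isogenous Jacobians. Then
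\[
\dim\cZ\le g+c(k).
\]
\end{thm}

The isogeny can have any degree and need not respect the polarizations. The Jacobians need not be simple, and the pencils can have any ramification and monodromy. Mestre's family shows that the bound is optimal up to the constant. For $k\ge7$ and $g\ge37$, the classical Gassmann construction gives $g+3$ moduli (Proposition \ref{example}).

Pairs with isogenous Jacobians form countably many algebraic families. Hence the theorem has the following consequence.

\begin{cor}
Let $2\le k\le g/2+1$, and let $\mathcal Y$ be an irreducible subvariety of the $k$-gonal locus, of codimension less than $g+2k-5-c(k)$ in it. Then a very general $C\in\mathcal Y$ is determined, among the curves of gonality at most $k$, by the isogeny class of $JC$.
\end{cor}

As in \cite{MNP}, where the idea is attributed to Voisin, we use only that the two families have the same variation of Hodge structure. Instead of the quadrics through the canonical curves, we compare two operators. Let $x$ and $y$ be functions of degree at most $k$ on $C$ and $C'$. Multiplication by either of them is defined on a subspace of bounded codimension of the common space of holomorphic forms, and is symmetric for all the Kodaira--Spencer forms. These forms are supported on the ramification divisor of $x$, which has degree about $2g$. When the number of moduli is sufficiently above half of this degree, we show that $x$ and $y$ commute. Differentiating along the family then identifies the local systems of the two covers over the spectral curve of the pair $(x,y)$. Finally, one transposition common to both monodromy groups suffices to recover the curves.

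Section 2 studies how the branch points move. Section 3 removes a common quotient part from the two Jacobians. Section 4 proves the commutation, and Section 5 compares the connections. The proof ends in Section 6.

Throughout, \emph{bounded} and $O(1)$ refer to bounds that depend only on $k$.

\section{Moving branch points}

Let $\cZ$ be as in Theorem \ref{main}, put $d=\dim\cZ$, and let $\K$ be an algebraic closure of $\mathbb C(\cZ)$. We have non-isomorphic curves $C,C'$ over $\K$, an isogeny between their Jacobians, and maps
\[
x:C\to\bP^1,\qquad y:C'\to\bP^1
\]
of degree at most $k$, which we choose unramified over $\infty$. An isogeny class contains only countably many Jacobians, so both projections of $\cZ$ are generically finite onto their images. Thus both Kodaira--Spencer maps are injective on the $d$-dimensional $\K$-vector space $\operatorname{Der}_{\mathbb C}\K$.

Let $\psi$ be the map induced by the isogeny on $H^1$, and let $\psi^\dagger$ be its adjoint. The operator $\psi^\dagger\psi$ is positive for the Hodge metric, so its inverse square root is a real polynomial in it. The map $\psi(\psi^\dagger\psi)^{-1/2}$ respects the real structure, the Hodge filtration, the cup product and the Gauss--Manin connection $\nabla$. We use it to identify the cohomology of the two curves. In particular we write
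\[
V=H^0(C,K_C)=H^0(C',K_{C'}).
\]
We introduce the remaining notation for $(C,x)$. A prime denotes the corresponding object for $(C',y)$.

Let $A$ be the polar divisor of $x$ and $R=\sum(e_p-1)p$ its ramification divisor, so that $\operatorname{div}(dx)=R-2A$. A \emph{part} of $R$ is a sum of some of the terms $(e_p-1)p$. If $D$ is a part and the form $a$ is regular along $D$, we write $a|_D\in H^0(K_C|_D)$ for its restriction. The pairing $\sum_{p\in D}\Res_p(ab/dx)$ is nondegenerate on $H^0(K_C|_D)$. Put $\rho(D)=\dim V|_D$.

A derivation $\xi$ of $\K$ has a unique extension $\partial_\xi$ to $\K(C)$ with $\partial_\xi x=0$. Set $\partial_\xi(f\,dx)=(\partial_\xi f)\,dx$. This operator induces $\nabla_\xi$ on forms of the second kind modulo exact forms. Put $r_p(\xi)=\xi(x(p))$. In a local parameter $t$ with $t^{e_p}=x-x(p)$, a function $f=\sum f_jt^j$ satisfies
\begin{equation}\label{local}
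\partial_\xi f=\sum\xi(f_j)t^j-r_p(\xi)\frac{df}{dx}.
\end{equation}
Apply this to a local primitive of $a\in V$. We find that
\begin{equation}\label{polar}
\text{a local primitive of }\partial_\xi a\text{ at }p\text{ has the same polar part as }-r_p(\xi)\,a/dx.
\end{equation}
Therefore, up to a universal constant, the cup product of $\nabla_\xi a$ and $b\in V$ is
\begin{equation}\label{rauch}
\xi(a,b):=\sum_{p\in R}r_p(\xi)\Res_p\frac{ab}{dx}.
\end{equation}
This is Rauch's formula \cite{Ra}. We also use (\ref{rauch}) when $b$ has poles away from $R$. The same formula on $C'$ gives
\begin{equation}\label{symm}
\xi(ya,b)=\xi(a,yb)\qquad\text{for }a,b\in H^0(K_{C'}-A').
\end{equation}

We regard $r(\xi)=(r_p(\xi))_p$ as a locally constant function on $R$. If $r(\xi)=0$, then $\partial_\xi$ preserves every local ring of $C$. The Kodaira--Spencer class of $\xi$ then vanishes, so $\xi=0$. For a subspace $T\subset\operatorname{Der}_{\mathbb C}\K$ and a part $D$, put
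\[
T(D)=\{\xi\in T: r(\xi)\text{ is supported on }D\},\qquad s_T(D)=\dim T(D)-\rho(D).
\]
Consider the functions on $C$ whose expansion at every $p\in D$ is a Laurent series in $x-x(p)$. They form the function field of an intermediate curve $C\to B_D\to\bP^1$, and $B_D\to\bP^1$ is unramified at the images of the points of $D$. The next lemma plays the role of the Castelnuovo--de Franchis theorem.

\begin{lem}\label{flat}
Given $T$, $D$ and $m\ge0$, there is a part $D_1\le D$ such that
\[
s_T(D_1)\ge s_T(D)-mk,\qquad H^0(K_C+mA-D_1)\subset\K(B_{D_1})\,dx.
\]
In particular, $H^0(K_C-D_1)$ is the space of holomorphic forms pulled back from $B_{D_1}$.
\end{lem}

\begin{proof}
Put $\rho_m(D)=\dim H^0(K_C+mA)|_D$, so that $\rho\le\rho_m\le\rho+mk$. Choose $D_1\le D$ minimal subject to
\[
\dim T(D_1)-\rho_m(D_1)\ge s_T(D)-mk.
\]
By minimality, $r_p$ is nonzero on $T(D_1)$ for every $p\in D_1$.

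Let $U=H^0(K_C+mA-D_1)$ and $a=f\,dx\in U$. Then $f$ is regular along $D_1$. For $\xi\in T(D_1)$, formula (\ref{local}) gives
\[
\partial_\xi a\in H^0(K_C+mA),\qquad(\partial_\xi a)|_{D_1}=-r(\xi)\,df|_{D_1}.
\]
Let $D_2$ be the sum of the terms of $D_1$ on which $df$ vanishes. The linear map $\xi\mapsto r(\xi)\,df|_{D_1}$ has kernel $T(D_2)$. Its image lies in $H^0(K_C+mA-D_2)|_{D_1}$. Hence
\[
\dim T(D_1)-\dim T(D_2)\le\rho_m(D_1)-\rho_m(D_2).
\]
Minimality gives $D_2=D_1$. Thus $\partial_\xi U\subset U$ for all $\xi\in T(D_1)$.

Fix $p\in D_1$ and $\xi\in T(D_1)$ with $r_p(\xi)\ne0$. Suppose that an exponent not divisible by $e_p$ occurs at $p$ in some $f$ with $f\,dx\in U$, and let $j$ be the least one. By (\ref{local}), the exponent $j-e_p$ occurs in $\partial_\xi f$. This is a contradiction, and proves the inclusion. The last assertion follows because holomorphic forms from $B_{D_1}$ vanish on $D_1$.
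\end{proof}

We will use Castelnuovo's inequality: if the function field of a curve is generated by two functions of degrees $n_1,n_2$, its genus is at most $(n_1-1)(n_2-1)$. The ramification divisor of either function then has degree at most $2n_1n_2$.

\begin{lem}\label{disjoint}
Let $f_1,\dots,f_j$ be nonconstant functions on $C$ whose polar divisors are $\le R$ and have pairwise disjoint supports. Then $j$ is bounded.
\end{lem}

\begin{proof}
Order the functions by increasing degree, and let $B_i$ have function field $\K(x,f_1,\dots,f_i)$. A general linear combination of $f_1,\dots,f_i$ generates this field over $\K(x)$. So $B_i\to\bP^1$ has at most $2ki\deg f_i$ ramification points.

Suppose that $f_{i+1},\dots,f_l\in\K(B_i)$. A pole $p$ of one of these functions has order less than $e_p$, so it lies over a ramification point of $B_i\to\bP^1$. In particular $f_1\notin\K(x)$. The degree of $R$ over a point of $B_i$ is at most $k$. Therefore
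\[
(l-i)\deg f_i\le\deg f_{i+1}+\dots+\deg f_l\le2k^2i\deg f_i,
\]
and $l\le(2k^2+1)i$. The tower of fields has fewer than $k$ strict inclusions, so $j$ is bounded.
\end{proof}

\section{Reduction to a common Prym variety}

Given $T$, let $S=S(T)$ be the part of $R$ formed by the points $p$ with $r_p|_T\ne0$. Let $C\to B\to\bP^1$ be a factorization of $x$. We call $(T,B)$ \emph{adapted} if $B\to\bP^1$ is unramified over $x(S)$. The pairs $(T,\bP^1)$ and $(T(D),B_D)$ are adapted, and an adapted pair remains so when $T$ is replaced by a subspace.

For an adapted pair we use the following notation.
\begin{itemize}
\item $V_B\subset V$ is the space of forms pulled back from $B$. They vanish on $S$.
\item $M$ is the $\K(x)$-vector space of rational forms on $C$ with trace zero to $B$. We call such forms, and such functions, \emph{traceless}.
\item $\cE\subset x_*K_C$ is the traceless summand and $P=H^0(\cE)$, so that $V=V_B\oplus P$.
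\item $h=\dim P$, and $e=\dim T-h$ is the \emph{excess}.
\end{itemize}
Note that $s_T(S)\ge e$. We call the pair \emph{$L$-saturated} if
\begin{equation}\label{sat}
H^0(K_C+LA-D)\subset\K(B)\,dx\quad\text{for every part }D\le S\text{ with }s_T(D)\ge e-L.
\end{equation}
In that case these spaces contain no nonzero traceless form. We fix an integer $L$ larger than finitely many bounded quantities that occur below. None of those quantities depends on $L$.

For a subspace $W\subset P$, put $\nu_W(D)=\deg D-\dim W|_D$. This function is superadditive on disjoint parts.

\begin{lem}\label{relations}
If $(T,B)$ is adapted, $W\subset P$ has codimension $c$, and $D\le S$ is a part, then
\[
\nu_W(D)\le h-\rho(S-D)+c+2k.
\]
In particular $\deg S\le2h+2k$.
\end{lem}

\begin{proof}
Since $P|_D=V|_D$, Riemann--Roch gives $\nu_W(D)\le h^0(D)-1+c$. The trace to $B$ of a function in $H^0(D)$ has no poles. Hence the traceless $f\in H^0(D)$ form a space of dimension $h^0(D)-1$. For such an $f$, the form $f\,dx$ is a section of $\cE(2)$ vanishing on $S-D$. These sections form a space of dimension at most $h+2k-\rho(S-D)$. For the last assertion take $W=P$ and $D=S$.
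\end{proof}

\begin{lem}\label{nondeg}
Let $(T,B)$ be $L$-saturated.
\begin{enumerate}
\item[(a)] Let $W\subset P$ have codimension at most $L-2k$. Let $\omega\in M$ have polar divisor $\le x^*\Lambda$, where $\Lambda$ is an effective divisor on $\mathbb A^1$ of degree at most $L$ that avoids the branch points. If $\xi(a,\omega)=0$ for all $\xi\in T$ and $a\in W$, then $\omega=0$.
\item[(b)] We have $\cE=\bigoplus\cO(n_i)$ with all $n_i\ge k$. Consequently every subspace of $P$ of codimension at most $k$ spans $M$ over $\K(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ be the sum of the terms of $S$ on which $\omega$ vanishes. The map $\xi\mapsto r(\xi)\,\omega|_{S-D}$ has kernel $T(D)$, and its image is orthogonal to $W|_{S-D}$. By Lemma \ref{relations},
\[
\dim T-\dim T(D)\le\nu_W(S-D)\le h-\rho(D)+L.
\]
So $s_T(D)\ge e-L$. Multiply $\omega$ by the polynomial in $x$ that defines $\Lambda$, and apply (\ref{sat}).

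(b) By duality, it suffices to show that a traceless $f\in H^0((k+1)A)$ is zero. The extension $\K(x,f)/\K(x)$ has a bounded number of branch points. Remove from $S$ the points above them, and call the result $D$. Then $s_T(D)\ge e-O(1)$. At each $p\in D$, the function $f$ is a power series in $x-x(p)$. Hence $df\in H^0(K_C+(k+2)A-D)$. By (\ref{sat}) we get $df=0$, and so $f=0$. Finally, a subspace of codimension at most $k$ meets every $H^0(\cO(n_i))$ nontrivially.
\end{proof}

The next lemma transfers a quotient of one curve to the other.

\begin{lem}\label{transfer}
Let $(T,B)$ be $L$-saturated of excess $e$, and let $(T,B')$ be adapted for $C'$. Then there is an adapted pair $(T_1,B_1')$ for $C'$, of excess at least $e-O(1)$, such that
\[
T_1\subset T,\qquad\K(B_1')\supset\K(B'),\qquad g(B_1')\ge g(B)-k.
\]
\end{lem}

\begin{proof}
Put $U=V_B\cap H^0(K_{C'}-A')$. It has codimension at most $k$ in $V_B$. Let $a\in U$ and $\xi\in T$. By (\ref{symm}), $\xi(ya,b)=0$ for all $b\in H^0(K_{C'}-A')$. Lemma \ref{nondeg}(a), applied to the component of $ya$ in $P$, shows that $ya\in V_B$. Moreover $\nabla_\xi V_B\subset V_B$, because $\xi$ moves no branch point of $B$.

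Hence there are functions $f,f_1$ on $C'$ with
\[
\partial'_\xi a=\nabla_\xi a+df,\qquad\partial'_\xi(ya)=\nabla_\xi(ya)+df_1.
\]
By (\ref{polar}), the polar divisor of $f$ is $\le R'$, we have $(f\,dy)|_{R'}=-r'(\xi)\,a|_{R'}$, and $yf-f_1\in H^0(A')$. Since $\partial'_\xi$ commutes with $y$,
\[
f\,dy=y\nabla_\xi a-\nabla_\xi(ya)+d(yf-f_1)\in V_B+yV_B+dH^0(A').
\]
The space on the right contains $U$ with codimension at most $3k$. Put $\bar U=U|_{S'}$. It follows that the span of all products $r'(\xi)\,a|_{S'}$ satisfies
\begin{equation}\label{small}
\dim r'(T)\bar U\le\dim\bar U+3k.
\end{equation}

Let $\Sigma$ be the set of points of $S'$ at which $\bar U$ has a nonzero component. We claim that the linear forms $r'_q|_T$, for $q\in\Sigma$, span a space of bounded dimension. Suppose that $F_1,\dots,F_j\subset\Sigma$ are disjoint sets of $3k+1$ points whose forms are jointly independent. Impose on $T$ the conditions $r'_q=0$, for $q\in F_i$, one at a time. Each of them strictly lowers the left side of (\ref{small}), since it kills the component at $q$, which was nonzero. So, for a general $\xi$ satisfying all of them, multiplication by $r'(\xi)$ is not injective on $\bar U$. Thus $\bar U$ contains a nonzero element supported on
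\[
\bar F_i=\{q\in S': r'_q|_T\in\langle r'_{q_1}|_T:q_1\in F_i\rangle\}.
\]
Lift it to $U$ and apply the construction above with a general element of $T$. We obtain a nonconstant function whose polar divisor is $\le R'$ and is supported on $\bar F_i$. The sets $\bar F_i$ are disjoint, so Lemma \ref{disjoint} proves the claim.

The conditions $r'_q=0$, for $q\in\Sigma$, therefore define a subspace $T_0\subset T$ of bounded codimension. The space $U$ vanishes on $D=S'(T_0)$, so $\rho'(D)\le h+k$ and $s'_{T_0}(D)\ge e-O(1)$. Apply Lemma \ref{flat} on $C'$ with $m=0$, and take $(T_1,B'_1)=(T_0(D_1),B'_{D_1})$. Its excess is $s'_{T_0}(D_1)$, and $U\subset V_{B_1'}$. Also $\K(B'_1)\supset\K(B')$, since $D_1\le S'$.
\end{proof}

\begin{prop}\label{reduction}
There are $T,B,B'$ such that $(T,B)$ and $(T,B')$ are $L$-saturated, $V_B=V_{B'}$ and $P=P'$. Their excess is at least $d-g-c_1$, where $c_1$ depends only on $k$ and $L$.
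\end{prop}

\begin{proof}
Start with $T=\operatorname{Der}_{\mathbb C}\K$ and $B=B'=\bP^1$, where both excesses are $d-g$. Apply the following moves, or their mirror images, for as long as possible.

Suppose that $g(B)\ge g(B')-k$ and that $(T,B)$ is not $L$-saturated. Take a part $D$ violating (\ref{sat}) and apply Lemma \ref{flat} with $m=L$. Replace $(T,B)$ by $(T(D_1),B_{D_1})$.

Suppose that $g(B)>g(B')+k$ and that $(T,B)$ is $L$-saturated. Replace $(T,B')$ by the pair of Lemma \ref{transfer}.

Each move strictly enlarges $\K(B)$ or $\K(B')$, so there are at most $2k$ moves. Each lowers the larger of the two excesses by an amount bounded in terms of $k$ and $L$. At the end, the genera differ by at most $k$ and both pairs are $L$-saturated. By Lemma \ref{nondeg}(a), both $V_B$ and $V_{B'}$ are the common kernel of the forms $\xi(\cdot,\cdot)$, $\xi\in T$. Finally, at the complex points of a model of the family, $P$ and $P'$ are the orthogonal complements of $V_B$ and $V_{B'}$ for the Hodge metric. So $P=P'$.
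\end{proof}

From now on $T,B,B'$ are as in this proposition. To prove Theorem \ref{main}, it remains to bound their excess $e$.

\section{The two pencils commute}

We begin with a statement of linear algebra. It is modelled on Lov\'asz's theorem on generic hyperplane sections \cite{Lo} and on the linear versions of Kneser's addition theorem, such as the one in \cite{MZ}. We need to allow nilpotents, so we give a proof.

\begin{lem}\label{kneser}
Let $\cO$ be a finite product of rings $\K[t]/(t^n)$, with a linear form $\tau$ such that the pairing $\tau(uv)$ is nondegenerate. Let $N\subset\cO^2$ be a $\K$-subspace containing a unimodular vector, and let $J$ be the span of the $\det(a,b)$ with $a,b\in N$. Assume that $0$ and $1$ are the only idempotents $\epsilon$ with $\epsilon J\subset J$. If a subspace $F\subset J^\perp$ consists of locally constant functions and contains a unit, then
\[
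\dim F\le\dim\cO-\dim N+1.
\]
\end{lem}

\begin{proof}
Take $a\in N$ general. Put $J_a=\det(a,N)$ and $\mathfrak h=\{u\in\cO:uJ_a\subset J_a\}$. There are finitely many idempotents, and one that stabilizes the general $J_a$ stabilizes $J$. So the algebra $\mathfrak h$ is local. Let $\mathfrak n$ be its nilradical.

The maps $\det(a,\cdot):N\to\cO$ depend linearly on $a$, and ours has maximal rank among them. Therefore $\det(a_1,b)\in J_a$ for every $a_1\in N$ and every $b$ in its kernel. Since $a$ is unimodular, such a $b$ equals $ua$ for some $u\in\cO$. The last condition then says that $u\in\mathfrak h$. Thus $\dim J_a\ge\dim N-\dim\mathfrak h$.

The space $J_a^\perp$ is an $\mathfrak h$-module containing $F$. If $r\in F$ is a unit, then $J_a^\perp$ contains $F\oplus\mathfrak nr$; the sum is direct because $F$ has no nonzero nilpotents. So
\[
\dim F+\dim\mathfrak h-1\le\dim\cO-\dim N+\dim\mathfrak h.\qedhere
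\]
\end{proof}

Put $W=H^0(\cE'(-1))\subset P$. It has codimension at most $k$, and $W+yW=P$ by Lemma \ref{nondeg}(b).

\begin{prop}\label{blocks}
There are a part $D_0\le S$ with $s_T(D_0)\ge e-O(1)$, and an endomorphism $Y_0$ of $H^0(K_C|_{D_0})$ commuting with $x$, such that
\[
(ya)|_{D_0}=Y_0(a|_{D_0})\qquad\text{for all }a\in W.
\]
\end{prop}

\begin{proof}
Trivialize $K_C|_S$. Let $N\subset\cO_S^2$ consist of the pairs $(a|_S,(ya)|_S)$ with $a\in W$, and let $J$ be the span of their determinants. The canonical system has no base points, so $N$ contains a unimodular vector. By (\ref{symm}), $r(T)$ is orthogonal to $J$ for the residue pairing.

The minimal nonzero idempotents stabilizing $J$ divide $S$ into parts, which we call blocks. Write $\nu=\nu_W$. On each block $I$, Lemma \ref{kneser} gives
\begin{equation}\label{block}
1\le\dim r(T)|_I\le\deg I-\dim N|_I+1\le\nu(I)+1.
\end{equation}

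Let $D_2$ be the sum of the blocks with $\nu(I)>0$, and let $v$ be the sum of their $\nu(I)$. The sum $D$ of any $k+1$ of them has $\nu(D)>k$, and hence $h^0(D)\ge2$. By Lemma \ref{disjoint}, the number of these blocks is bounded.

If $\nu(I)=0$, then (\ref{block}) shows that $N|_I$ is the graph of an endomorphism $Y_I$ of $\cO_I$, and that $r(T)|_I$ is spanned by a unit $r$. Both $x$ and $Y_I$ are self-adjoint for the nondegenerate symmetric form $\sum_{p\in I}r_p\Res_p(ab/dx)$. Their commutator is skew, so it is zero or has rank at least $2$. Let $D_0$ be the sum of the blocks where it is zero, and let $Y_0$ be the direct sum of their $Y_I$. Let $D_1$ be the sum of the other blocks with $\nu(I)=0$, and let $n$ be their number. By (\ref{block}),
\begin{equation}\label{count}
\dim T-\dim T(D_0)\le n+v+O(1).
\end{equation}

The map $a\mapsto x(ya)-y(xa)\in P$ is defined on a subspace $W_1\subset W$ of bounded codimension. Its values vanish on $D_0$, so their restrictions to $D_1$ span a space of dimension at most $\rho(D_0+D_1)-\rho(D_0)$. On $D_1$ the map is given by $\bigoplus[x,Y_I]$, which has rank at least $2n$. Since $W_1|_{D_1}$ has codimension at most $\nu(D_1)+O(1)$, we get
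\[
2n\le\nu(D_1)+\rho(D_0+D_1)-\rho(D_0)+O(1).
\]
Superadditivity and Lemma \ref{relations} give
\begin{align*}
\nu(D_1)+v&\le\nu(D_1+D_2)\le h-\rho(D_0)+3k,\\
v&\le\nu(D_2)\le h-\rho(D_0+D_1)+3k.
\end{align*}
Adding the three inequalities, we find $n+v\le h-\rho(D_0)+O(1)$. With (\ref{count}), this gives $s_T(D_0)\ge e-O(1)$.
\end{proof}

Recall the theorem of Sylvester and Kronecker on Hankel matrices \cite[\S1.3]{IK}. Let $\mu\in H^1(\bP^1,\cO(-a-b))$, with $a\ge k$ and $b\ge k+2$. If multiplication by $\mu$ from $H^0(\cO(a))$ to $H^1(\cO(-b))$ has rank at most $k$, then $\mu$ is killed by a nonzero binary form of degree at most $k$.

\begin{prop}\label{rational}
Put $m=k^3$. There are a nonzero polynomial $Q(x)$ of degree at most $m$ and a bundle map $\widehat Y:\cE\to\cE(m)$ inducing $QY_0$ on $D_0$, such that $\widehat Ya=Q\cdot(ya)$ for all $a\in W$.
\end{prop}

\begin{proof}
Let $\cE_0$ be the kernel of the surjection $\cE\to x_*(K_C|_{D_0})$. By Proposition \ref{blocks} and (\ref{sat}),
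\begin{equation}\label{vanish}
H^0(\cE_0(L))=0.
\end{equation}
So all the summands of $\cE_0$ have degree less than $-L$.

Let $u_i\in H^0(\cE(-n_i))$ generate the summand $\cO(n_i)$ of $\cE$. Let $\mu_i\in H^1(\cE_0(-n_i))$ be the coboundary of $Y_0(u_i|_{D_0})$. If $q\in H^0(\cO(n_i))$ and $qu_i\in W$, then $q\mu_i=0$, because $qY_0(u_i|_{D_0})$ is the restriction of $y(qu_i)\in P$. These $q$ form a subspace of codimension at most $k$. The theorem just recalled therefore applies to each component of each $\mu_i$.

There are at most $k^2$ components in all, so a nonzero $Q\in H^0(\cO(m))$ kills every $\mu_i$. Thus $QY_0(u_i|_{D_0})$ lifts to a section of $\cE(m-n_i)$, and we define $\widehat Yu_i$ to be this section. For $a\in W$, the difference $\widehat Ya-Q\cdot(ya)$ lies in $H^0(\cE_0(m))$, which is zero.
\end{proof}

\begin{cor}\label{common}
There is a $\K$-linear isomorphism $M\cong M'$, equal to the identity on $P$, under which multiplication by $y$ becomes $Y=\widehat Y/Q$. In particular $x$ and $y$ commute.
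\end{cor}

\begin{proof}
For $\lambda\in\K$, the space $(Y-\lambda)W=(y-\lambda)W$ has codimension at most $k$ in $P$. It spans $M$ by Lemma \ref{nondeg}(b), so $Y-\lambda$ is invertible. Hence $Y$ makes $M$ a $\K(y)$-vector space.

Let $\iota:M'\to M$ be the $\K(y)$-linear map that fixes the generators $u'_j\in P$ of the summands of $\cE'$. It is the identity on $P$. By symmetry we have a $\K(y)$-linear operator $X$ on $M'$, and a map $\iota':M\to M'$ with $\iota'x=X\iota'$ that is the identity on $P$.

The $\K(y)$-linear maps $\iota X$ and $x\iota$ agree on $H^0(\cE(-1))$, which spans $M'$. So they are equal. Then $\iota\iota'$ is $\K(x)$-linear and fixes $P$, so it is the identity. The same holds for $\iota'\iota$.
\end{proof}

\section{Comparison of the two connections}

We identify $M$ with $M'$. On this space we have the operators
\[
\delta\omega=d(\omega/dx),\qquad\delta'\omega=d(\omega/dy),
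\]
computed on $C$ and on $C'$ respectively. They satisfy $[\delta,x]=[\delta',y]=1$. They are injective, because a traceless constant is zero. The operator $E=[\delta,y]$ commutes with $x$.

\begin{prop}\label{connections}
The operator $E$ is invertible and commutes with $y$, and $\delta=\delta'E$. Moreover $[\delta',x]$ commutes with $x$.
\end{prop}

To prove this we use first order relations among the periods. Fix a basis $(\xi_i)$ of $T$. For $\sigma=\sum\xi_i\otimes a_i\in T\otimes P$, write
\[
\sigma(\omega)=\sum\xi_i(a_i,\omega),\qquad\partial\sigma=\sum\partial_{\xi_i}a_i,
\]
and define $\partial'\sigma$ and $\nabla\sigma$ in the same way. Call $\sigma$ a \emph{relation} if $\sigma(b)=0$ for all $b\in P$. Then $\nabla\sigma\in P$, and $\partial\sigma-\nabla\sigma=df$ for a unique traceless function $f$ on $C$. Put $\varphi(\sigma)=f\,dx$, and define $\varphi'(\sigma)$ likewise on $C'$. Thus
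\begin{equation}\label{PF}
\nabla\sigma=\partial\sigma-\delta\varphi(\sigma)=\partial'\sigma-\delta'\varphi'(\sigma).
\end{equation}
By (\ref{polar}),
\begin{equation}\label{phi}
\varphi(\sigma)\in H^0(\cE(2)),\qquad\varphi(\sigma)|_R=-\sum r(\xi_i)\,a_i|_R.
\end{equation}
By (\ref{sat}) these conditions determine $\varphi(\sigma)$. In particular $\varphi$ is $\K$-linear.

Suppose that $\sigma\in T\otimes W$, and that $\sigma$ and $y\sigma$ are both relations. Then
\begin{equation}\label{ylinear}
\varphi(y\sigma)=y\varphi(\sigma),\qquad\varphi'(y\sigma)=y\varphi'(\sigma).
\end{equation}
For the first equality, note that $r_p(\xi)$ depends only on $x(p)$, so $r(\xi)$ commutes with $Y_0$. By (\ref{phi}), the form $Q\varphi(y\sigma)-\widehat Y\varphi(\sigma)$ lies in $H^0(\cE_0(m+2))$, which is zero by (\ref{vanish}). For the second, the difference is a section of $\cE'(3)$ vanishing on $S'$, so it is zero by (\ref{sat}).

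Now compute $\nabla(y\sigma)-y\nabla\sigma$ from both expressions in (\ref{PF}). We obtain
\begin{equation}\label{compare}
\varphi'(\sigma)=E\varphi(\sigma)-[\partial,y]\sigma.
\end{equation}
Here $[\partial,y]\sigma=\sum[\partial_{\xi_i},y]a_i$, and each $[\partial_{\xi_i},y]$ is $\K(x)$-linear.

Put $W_2=H^0(\cE'(-2))$. Call $\sigma\in T\otimes W_2$ \emph{admissible} if $\sigma$, $y\sigma$ and $y^2\sigma$ are relations. By (\ref{symm}), if $\sigma$ is a relation, then $y\sigma$ kills $W$. So admissibility imposes at most $2k$ linear conditions on the relations in $T\otimes W_2$.

The next lemma turns identities about the forms $\varphi(\sigma)$ into identities of operators. We view elements of $M$ as rational sections of $\cE$.

\begin{lem}\label{free}
Let $G=G_1\delta+G_0$, where $G_0,G_1$ are $\K(x)$-linear. Suppose that for all but finitely many $\lambda\in\K$ there is a subspace $U_\lambda\subset P$, of codimension at most $2k^2+2k$, such that $G\varphi(\sigma)$ vanishes at $x=\lambda$ for all admissible $\sigma\in T\otimes U_\lambda$. Then $G=0$.
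\end{lem}

\begin{proof}
Choose general $\lambda_1,\dots,\lambda_{2k+1}$. Put $\Lambda=2\sum[\lambda_j]$ and $U=W_2\cap\bigcap U_{\lambda_j}$. The space $U$ has bounded codimension in $P$. We claim that $\sigma\mapsto\varphi(\sigma)|_\Lambda$ maps the relations in $T\otimes U$ onto $\cE|_\Lambda$.

Since $H^1(\cE)=0$, every linear form on $\cE|_\Lambda$ can be written as
\[
f\,dx\longmapsto\sum_{x(p)\in\Lambda}\Res_p(f\omega)\qquad\text{with }\omega\in H^0(\cE(\Lambda)).
\]
By the residue theorem and (\ref{phi}), its value on $\varphi(\sigma)$ is $\sigma(\omega)$. Suppose that this is zero for all relations in $T\otimes U$. These relations form the kernel of $T\otimes U\to P^*$. So there is $b\in P$ such that $\sigma(\omega-b)=0$ for every $\sigma\in T\otimes U$. By Lemma \ref{nondeg}(a), $\omega=b$, and the linear form is zero. This proves the claim.

If $G\ne0$, the vanishing of $G\varphi$ at $\lambda_j$ is a nontrivial condition on the $1$-jet of $\varphi$ at that point. We get at least $2k+1$ independent conditions on $\cE|_\Lambda$. They hold on the image of the admissible relations, which has codimension at most $2k$. This is a contradiction.
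\end{proof}

\begin{proof}[Proof of Proposition \ref{connections}]
Let $\sigma$ be admissible. Apply (\ref{compare}) to $\sigma$ and to $y\sigma$, and use (\ref{ylinear}). This gives
\[
[E,y]\varphi(\sigma)=\sum\big[[\partial_{\xi_i},y],y\big]a_i.
\]
For general $\lambda$, the right side vanishes at $\lambda$ whenever all the $a_i$ do. By Lemma \ref{free}, $[E,y]=0$. By symmetry, $E'=[\delta',x]$ commutes with $x$. Hence $\delta'-E'\delta$ is $\K(x)$-linear, and $\delta-\delta'E$ has the form required in the lemma.

From (\ref{PF}) and (\ref{compare}),
\[
(\delta-\delta'E)\varphi(\sigma)=\partial\sigma-\delta'[\partial,y]\sigma-\partial'\sigma.
\]
Let $\lambda$ be general. The first two terms on the right vanish at $\lambda$ if all the $a_i$ vanish there to order $2$. This imposes at most $2k$ conditions on $P$.

For the last term, let $\chi$ be the characteristic polynomial of $y$ on the fibre of $\cE$ at $\lambda$. Require that $a_i=\chi(y)^2b_i$ with $b_i\in H^0(\cE'(-2\deg\chi))$. This imposes at most $2k^2$ further conditions. Then $\partial'\sigma=\chi(y)\omega$, where $\omega$ lies in the $\K[y]$-module of traceless forms on $C'\setminus A'$ with polar divisor $\le2R'$. This module is finitely generated and does not depend on $\lambda$. So all its elements are regular at a general $\lambda$. By the Cayley--Hamilton theorem, $\partial'\sigma$ vanishes at $\lambda$.

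Lemma \ref{free} now gives $\delta=\delta'E$. By symmetry $\delta'=\delta E'$. Since $\delta$ and $\delta'$ are injective, $E'E=EE'=1$.
\end{proof}

\section{End of the proof}

Let $\cA=\K(x)[y]=\K(y)[x]$ be the commutative Artinian algebra generated by the two actions on $M$. Its residue fields are the function fields of the components of a reduced plane curve
\[
\Gamma:\ \Phi(x,y)=0
\]
with no horizontal or vertical component. By Proposition \ref{rational}, $\Gamma$ has bounded degree.

\smallskip
\textbf{Step 1: the monodromy representations agree over $\Gamma$.}
Let $\Omega$ be an algebraic closure of $\K(x)$ and put $\mathcal G=\Gal(\Omega/\K(x))$. The \emph{sheets} of $C$ are the $\K(x)$-embeddings $\K(C)\to\Omega$. After division by $dx$, the space $M\otimes_{\K(x)}\Omega$ consists of the $\Omega$-valued functions on the sheets whose sum over each sheet of $B$ is zero. The operator $\delta$ becomes $d/dx$. Its kernel $H$ consists of the $\K$-valued functions in this space.

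For a root $\eta\in\Omega$ of $\Phi(x,\cdot)$, let $M_\eta$ be the corresponding generalized eigenspace of $y$. The component of $\delta$ between two different $M_\eta$ is $\Omega$-linear, and $[\,\cdot\,,y]$ acts invertibly on such maps. Since $[[\delta,y],y]=0$, this component is zero. Hence $H=\bigoplus H_\eta$ with $H_\eta=H\cap M_\eta$, and $\mathcal G$ permutes the summands.

Fix $\eta$. Through $y\mapsto\eta$, the field $\Omega$ is also an algebraic closure of $\K(y)$. So we can define the sheets of $C'$ and the space $H'$. Let $M'_\eta\subset M\otimes_{\K(y)}\Omega$ be the generalized eigenspace of the operator $x$ for the eigenvalue $x\in\Omega$, and put $H'_\eta=H'\cap M'_\eta$.

Both $M_\eta$ and $M'_\eta$ are the base change of $M$ to the strict henselization of $\cA$ at $(x,\eta)$. By Proposition \ref{connections}, $\delta$ and $\delta'$ are differential operators over $\cA$. Such operators extend uniquely under \'etale base change, so the identity $\delta=\delta'E$ persists. We obtain an isomorphism
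\begin{equation}\label{iso}
E:H_\eta\xrightarrow{\ \sim\ }H'_\eta
\end{equation}
of representations of $\mathcal G_\eta=\Gal(\Omega/\K(x,\eta))$.

\smallskip
\textbf{Step 2: a common transposition.}
Let $T_1\subset T$ be the subspace that kills the coefficients of $\Phi$. It has bounded codimension. Call a point $z=(x_z,y_z)$ of $\Gamma$ \emph{moving} if the linear form $\ell_z(\xi)=\xi(x_z)$ is nonzero on $T_1$.

The values over which a projection of $\Gamma$ fails to be finite \'etale are algebraic over the coefficients of $\Phi$, as are the points above them. So they are killed by $T_1$. Thus, if $z$ is moving, the two projections are finite \'etale over $x_z$ and $y_z$ respectively. Differentiating $\Phi(x_z,y_z)=0$ shows that $\xi\mapsto\xi(y_z)$ is a nonzero multiple of $\ell_z$.

For a moving point $z$, choose $\eta$ defining its component, and an inertia group at $z$ in $\mathcal G_\eta$. This is also an inertia group over $\K(x)$ and over $\K(y)$. Define the weight $w(z)$ to be the codimension of its invariants in $H_\eta$. By (\ref{iso}), we could use $H'_\eta$ instead.

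Since $B$ is unramified over $x_z$, the sum of the weights in the $x$-fibre of $z$ is the codimension of the inertia invariants in the full permutation representation. That is, it is the degree of $R$ over $x_z$. Likewise, the sum of the weights in the $y$-fibre is the degree of $R'$ over $y_z$. By Lemma \ref{relations},
\[
\sum_{z\text{ moving}}w(z)\le\deg S\le2h+2k.
\]

Group the moving points of positive weight according to the proportionality class of $\ell_z$. Points in one fibre of either projection belong to the same class. These forms $\ell_z$ span $T_1^*$, because $r$ is injective. So there are at least $h+e-O(1)$ classes.

Suppose now that $e$ exceeds a suitable bound depending only on $k$. Then some class has total weight $1$. Let $z$ be its point. Both $R$ over $x_z$ and $R'$ over $y_z$ have degree $1$. So a topological generator $\tau\in\mathcal G_\eta$ of the inertia group at $z$ acts as a transposition on the sheets of $C$, and also on the sheets of $C'$.

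\smallskip
\textbf{Step 3: recovering the curves.}
Join two sheets of $C$ if some $\mathcal G$-conjugate of $\tau$ exchanges them. The connected components of this graph are complete graphs, which $\mathcal G$ permutes. Let $\Delta$ be the component containing the two sheets exchanged by $\tau$. Let $H_\Delta\subset H$ be the span of the vectors $[p]-[q]$ with $p,q\in\Delta$.

The $(-1)$-eigenline of $\tau$ lies in $H_\eta$. Its conjugates each lie in a single summand of $H$, so the same is true of every $[p]-[q]$ with $p,q\in\Delta$ distinct. The identity
\[
([p]-[q])+([q]-[u])=[p]-[u]
\]
shows that this summand is always the same. Hence $H_\Delta\subset H_\eta$. It follows that the stabilizer $\mathcal G_\Delta$ of $\Delta$ in $\mathcal G$ is contained in $\mathcal G_\eta$, and equals the stabilizer of $H_\Delta$ there.

The subspace $H_\Delta$ can be read off from $\tau$ and the representation $H_\eta$ of $\mathcal G_\eta$. Consider the $\mathcal G_\eta$-conjugates of $\tau$ that are linked to $\tau$ by a chain of such conjugates, in which consecutive terms do not commute on $H_\eta$. Their $(-1)$-eigenlines span $H_\Delta$.

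The same description holds for $C'$. By (\ref{iso}), $E(H_\Delta)=H'_{\Delta'}$. So the two stabilizers are the same group $\mathcal G_\Delta$, and its permutation representations on $\Delta$ and $\Delta'$ are isomorphic. The two actions therefore have the same kernel, and each has the full symmetric group as its image. They differ by an automorphism of that group which preserves transpositions, and such an automorphism is inner. Thus there are $p\in\Delta$ and $p'\in\Delta'$ with the same stabilizer in $\mathcal G_\Delta$.

An element of $\mathcal G$ that fixes $p$ preserves $\Delta$. So this common stabilizer is the whole group $\Gal(\Omega/p(\K(C)))$. For the same reason it is $\Gal(\Omega/p'(\K(C')))$. Its fixed field is then $\K$-isomorphic to both $\K(C)$ and $\K(C')$. Hence $C\cong C'$, contrary to the hypothesis.

Therefore $e$ is bounded. Since $L$ depends only on $k$, Proposition \ref{reduction} bounds $d-g$ in terms of $k$. This proves Theorem \ref{main}. \qed

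\medskip
We finish with the example mentioned in the introduction. The construction is classical; we only count its moduli.

\begin{prop}\label{example}
For every $g\ge37$ there is a family of dimension $g+3$ of pairs of non-isomorphic curves of genus $g$ and gonality at most $7$, with isogenous Jacobians.
\end{prop}

\begin{proof}
Choose $g+6$ involutions that generate $\mathrm{PSL}_3(\mathbb F_2)$ and have product $1$. To do so, list a minimal generating set of involutions with each one repeated twice. Add the three involutions of a Klein subgroup if the parity requires it, and complete with repeated pairs. Take the corresponding Galois cover of $\bP^1$ with general branch points.

Let $C$ and $C'$ be its quotients by the stabilizers of a point and of a line of the Fano plane. The two permutation characters are equal, so $JC$ and $JC'$ are isogenous \cite{KR}. In both actions an involution is a product of two transpositions, so both curves have genus $g$.

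Since $7$ is prime and $g>36$, Castelnuovo's inequality shows that each curve has only one map of degree $7$ to the line, up to automorphisms of $\bP^1$. Hence the family has $g+3$ moduli. An isomorphism $C\cong C'$ would induce an automorphism of $\bP^1$ preserving the general branch locus, and so would be an isomorphism of covers. This is impossible, because the two stabilizers are not conjugate.
\end{proof}

Two problems remain. The constant $c(k)$ is effective, but the proof does not give its best value. The gonality hypothesis is also used on both curves, so the theorem does not improve the bound of \cite{MNP} for curves of large gonality. It is natural to ask whether, for large $g$, the maximal number of moduli is $g+3$ with no hypothesis on the gonality.

\begin{thebibliography}{99}
\bibitem{BP} F. Bardelli, G. P. Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989).
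\bibitem{IK} A. Iarrobino, V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem{KR} E. Kani, M. Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. 284 (1989).
\bibitem{Lo} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977.
\bibitem{MNP} V. Marcucci, J. C. Naranjo, G. P. Pirola, \emph{Isogenies of Jacobians}, arXiv:1405.2545.
\bibitem{Me} J.-F. Mestre, \emph{Couples de jacobiennes isog\`enes de courbes hyperelliptiques de genre arbitraire}, arXiv:0902.3470.
\bibitem{MZ} D. Mirandola, G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, arXiv:1501.06419.
\bibitem{NP} J. C. Naranjo, G. P. Pirola, \emph{Hyperelliptic Jacobians and isogenies}, arXiv:1705.10154.
\bibitem{Ra} H. E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. 12 (1959).
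\bibitem{Sm} B. Smith, \emph{Families of explicitly isogenous Jacobians of variable-separated curves}, arXiv:1009.1610.
\end{thebibliography}

\end{document}
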